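\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Monotonicity theorems under a sharp Kato bound]
{Monotonicity theorems for the Laplace-Beltrami operator under a sharp Kato bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teixeira and Zhang carried the almost monotonicity theorem of Caffarelli-Jerison-Kenig to Riemannian manifolds, with a constant that depends on the curvature tensor and its derivative. We prove it with a constant that depends only on the dimension $n$ and on a bound $\kappa<\frac{n-1}{n-2}$ for the Kato constant of the negative part of the Ricci curvature, and we show that it fails for $\kappa=\frac{n-1}{n-2}$. For bounded sectional curvature we show that the inhomogeneous estimate comes from an exactly monotone quantity. As an application we obtain uniform Lipschitz estimates for two-phase free boundary problems.
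\end{abstract}

\maketitle

\section{Introduction}
The regularity of solutions to two-phase free boundary problems rests on the principle that two phases cannot both be steep where they meet. To state it, let $B_r=B_r(p)$ be a geodesic ball in a Riemannian manifold $(M,g)$ of dimension $n\ge2$, and let $d=d(\cdot,p)$. We call $u_1,u_2\in C^0(B_1)$ an \emph{admissible pair}, with constants $\lambda_1,\lambda_2\ge0$, if
$$u_i\ge0,\qquad \Delta u_i\ge-\lambda_i\ \text{ as distributions},\qquad u_1u_2=0 .$$
Such functions belong to $H^1_{loc}(B_1)$. Put
$$A_i(r)=\int_{B_r}\frac{|\nabla u_i|^2}{d^{n-2}}\,dV_g,\qquad \phi(r)=\frac{A_1(r)A_2(r)}{r^4}.$$

\medskip
\noindent{\bf Theorem A }\emph{[Alt-Caffarelli-Friedman \cite{ACF}] In $\mathbb R^n$, if $\lambda_i=0$ and $u_i(p)=0$, then $\phi$ is nondecreasing.}
\medskip

For inhomogeneous equations, monotonicity is replaced by a bound.

\medskip
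\noindent{\bf Theorem B }\emph{[Caffarelli-Jerison-Kenig \cite{CJK}] In $\mathbb R^n$, if $\lambda_i=1$, then $\phi(r)\le C(n)(1+A_1(1)+A_2(1))^2$ for $0<r\le1$.}
\medskip

The existence of $\phi(0+)$ is obtained in \cite[Theorem 1.6]{CJK} under an additional growth condition at $p$. Matevosyan-Petrosyan \cite{MP} extended Theorem B to operators with double Dini coefficients, and Velichkov \cite{V} removed the continuity of $u_i$. Parabolic versions are in \cite{C,EP,MP,TZ2}. Our starting point is the following extension to manifolds.

\medskip
\noindent{\bf Theorem C }\emph{[Teixeira-Zhang \cite{TZ}] Suppose $|Rm|+|\nabla Rm|\le\Lambda$. There are $C,c_0,\delta$, depending on $n$ and $\Lambda$, such that for $\lambda_i=1$
$$\phi(r)\le C(1+A_1(\delta)+A_2(\delta))^2,\qquad 0<r<\delta,$$
and such that for $\lambda_i=0$ the function $e^{c_0r^2}\phi(r)$ is nondecreasing on $(0,\delta)$.}
\medskip

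Theorem C is proved in normal coordinates on $B_\delta$, so a lower bound on the injectivity radius is understood. Its proof, like that of \cite{MP}, treats the operator as a perturbation of the flat Laplacian. Beyond that setting, Lin \cite{Lin} proved an analog of Theorem A on $\mathrm{RCD}(0,N)$ cones. Hosle \cite{Ho} recently proved almost monotonicity on surfaces of nonnegative curvature and Euclidean volume growth, with constants depending on the total curvature.

Here we determine, in every dimension, how much negative curvature the estimate tolerates when curvature is measured by its Kato constant. Throughout, $M$ is smooth, connected and without boundary, $\overline{B_1}$ is compact, and $B_1\ne M$. We write $|E|$ for volume and $\fint$ for averages. Let $V=\Ric_-$ be the least nonnegative function with $\Ric\ge-Vg$, and let $H^{B_1}_t$ be the Dirichlet heat kernel of $B_1$. The \emph{Kato constant} of $B_1$ is
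$$k=\sup_{x\in B_1}\int_0^1\!\!\int_{B_1}H^{B_1}_t(x,y)V(y)\,dV_g(y)\,dt .$$
It is at most the global Kato constant studied in \cite{Car,CMT,RS}, and it does not control $V$ pointwise.

\begin{thm}\label{thm1}
Suppose $k\le\kappa<\frac{n-1}{n-2}$, where any finite $\kappa$ is allowed if $n=2$. There exist $C(n,\kappa)$ and $\delta(n,\kappa)>0$ such that every admissible pair satisfies
\begin{equation}\label{main}
\phi(r)\le C\prod_{i=1}^2\left(\frac{\rho^{n-2}}{|B_\rho|}A_i(\rho)+\lambda_i^2\rho^2\right),\qquad 0<r\le\rho\le\delta .
\end{equation}
For $n\ge3$ and $\kappa=\frac{n-1}{n-2}$ there are no such constants, even for the positive and negative parts of a harmonic function on complete manifolds with $|B_r|\ge c(n)r^n$ for all $r$.
\end{thm}

Since $k\le\sup V$, a rescaling shows that the bound in Theorem C needs only lower bounds on $\Ric$ and on $|B_\delta|$. The power of $|B_\rho|$ in (\ref{main}) is the correct one. Indeed, for the pair $x_1^\pm$ on the product of $\mathbb R^{n-1}$ with a circle of length $\epsilon\ll\rho$, both $\phi(0+)$ and the right side of (\ref{main}) are of order one, while $A_i(\rho)\to0$ with $\epsilon$.

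We derive Theorem \ref{thm1} from a result in which curvature enters only through its potential at the center,
$$\cK=\int_0^1s\fint_{B_s}V\,dV_g\,ds .$$
The quantities adapted to possibly collapsed balls are
\begin{gather*}
N_i(r)=\sup_{B_r}u_i+\lambda_ir^2,\\
E_i(r)=\int_{B_r}|\nabla u_i|^2W_r\,dV_g+\lambda_i^2r^4,\qquad W_r(x)=\sup_{d(x)\le s\le r}\frac{s^2}{|B_s|}.
\end{gather*}
In $\mathbb R^n$ the weight $W_r$ is a constant multiple of $d^{2-n}$.

\begin{thm}\label{thm2}
Suppose that whenever $d(x)+2r\le1$ the ball $B=B_r(x)$ satisfies
\begin{itemize}
\item[(D)] $|B_{2r}(x)|\le C_0|B|$;
\item[(P)] $\int_B|f-\fint_Bf|^2\le C_0r^2\int_B|\nabla f|^2$ for $f\in H^1(B)$;
\item[(G)] $r|\nabla h(x)|\le C_0\sup_B|h|$ for $h$ harmonic in $B$.
\end{itemize}
Then there is $C=C(C_0)$ such that, for every admissible pair and $0<r\le\rho\le\frac1{200}$,
\begin{align}
r^{-2}N_1(r)N_2(r)&\le Ce^{C\cK}\rho^{-2}N_1(\rho)N_2(\rho),\label{NN}\\
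r^{-4}E_1(r)E_2(r)&\le Ce^{C\cK}\rho^{-4}E_1(\rho)E_2(\rho).\label{EE}
\end{align}
\end{thm}

Applying (\ref{NN}) to $(h-h(p))^\pm$ and letting $r\to0$ gives back (G) at $p$. Thus, under (D), (P) and a bound of any size on the potential at all centers, the two-phase estimate (\ref{NN}) at all centers is equivalent to the gradient estimate for harmonic functions.

Under a pointwise curvature bound, the two assertions of Theorem C turn out to be cases of one exact monotonicity formula. For $\lambda_i>0$ this appears to be new even in $\mathbb R^n$.

\begin{thm}\label{thm3}
Suppose the sectional curvatures in $B_1$ lie in $[-\Lambda,\Lambda]$ and the injectivity radius at $p$ is at least $1$. There are positive dimensional constants $L,c_0,\delta_0$ such that, for every admissible pair,
$$\Psi(r)=\frac{e^{c_0\Lambda r^2}}{r^2}\prod_{i=1}^2\Big(\max\big\{\sqrt{A_i(r)},\,L\lambda_ir^2\big\}+L\lambda_ir^2\Big)$$
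is nondecreasing in the range $0<r<1$, $\Lambda r^2<\delta_0$. In particular $\phi(0+)$ exists, with no growth condition on $u_1,u_2$.
\end{thm}

Our application concerns the following form of the weak solutions used in \cite{CJK,TZ}.

\begin{Def}\label{def}
Let $\sigma:(0,\infty)\to[0,\infty)$ satisfy $\sigma(a)\to\infty$ as $a\to\infty$. We call $u\in C^0(B_1)$ a weak solution if $\Delta u$ is bounded in $\{u\ne0\}$ and both $u$ and $-u$ have the following property. If $u(x_0)=0$, if $\{u>0\}$ contains a small ball with boundary point $x_0$ and inner unit normal $\nu$ there, and if for some $a>0$
$$u^+(\exp_{x_0}X)\ge a\langle X,\nu\rangle^+-o(|X|),$$
then $u^-(\exp_{x_0}X)\ge\sigma(a)\langle X,\nu\rangle^--o(|X|)$.
\end{Def}

\begin{thm}\label{thm4}
Suppose $k\le\kappa<\frac{n-1}{n-2}$. Let $u$ be a weak solution with $|u|\le S$ in $B_1$ and $|\Delta u|\le S$ in $\{u\neq0\}$. Then $u$ is locally Lipschitz in $B_{1/2}$, and $|\nabla u|\le C(n,\kappa,\sigma,S)$ there.
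\end{thm}

Under a Kato bound we have no control of geodesic spheres. We therefore weight by the heat kernel, as in Caffarelli's parabolic formula \cite{C}. The main step is a Gaussian isoperimetric inequality for this weight, with an error that is linear in $V$ and hence summable over scales. It comes from the semigroup argument of Bakry-Ledoux \cite{BL}. We turn it into an eigenvalue inequality without losing the linearity. A maximum like the one in $\Psi$ then replaces the dyadic iteration of \cite{CJK}.

Section two contains the proof of Theorem \ref{thm2}. In section three we verify its hypotheses under the Kato bound and construct the counterexample. Sections four and five treat Theorems \ref{thm3} and \ref{thm4}.

\section{Proof of Theorem \ref{thm2}}
In this section $C,c>0$ depend only on $C_0$. The hypotheses and $\cK$ are scale invariant. We dilate the metric so that (D), (P), (G) hold in $B_{100}\ne M$ and $\int_0^{100}s\fint_{B_s}V\,ds\le\cK$. Let $H_t(x,y)$ be the Dirichlet heat kernel of $B_{10}$, and put
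$$H_t=H_t(p,\cdot),\qquad d\nu_t=H_t\,dV_g .$$
The mass of $\nu_t$ is at most one. We quote the standard consequences of (D) and (P).

\begin{thm}[see {\cite[Chapter 5]{SC}}, \cite{St,LS}]\label{std}
Let $x,y\in B_2$, $r,t\in(0,2]$ and $Q_r=B_r(x)\times(-r^2,0]$.
\begin{itemize}
\item[(i)] If $a$ is a smooth function on $B_r(x)$ with $1\le a\le b$, and $Z\ge0$ satisfies $a\,\partial_tZ\le\operatorname{div}(a\nabla Z)$ weakly in $Q_r$, then $\sup_{Q_{r/2}}Z^2\le C(C_0,b)\fint_{Q_r}Z^2$.
\item[(ii)] If $h\ge0$ is harmonic in $B_r(x)$, then $\sup h\le C\inf h$ on $B_{r/2}(x)$.
\item[(iii)] $H_t(x,y)\le C|B_{\sqrt t}(x)|^{-1}e^{-c\,d(x,y)^2/t}$. If $d(x,y)\le\sqrt t$, then also $H_t(x,y)\ge c|B_{\sqrt t}(x)|^{-1}$.
\end{itemize}
\end{thm}

If $z\ge0$ and $\Delta z\ge-\lambda$ in $B_r(x)$, then (i) applied to $e^{-t/r^2}(z+\lambda r^2)$ gives
\begin{equation}\label{mv}
\sup_{B_{r/2}(x)}z\le C\Big(\fint_{B_r(x)}z^2\Big)^{1/2}+C\lambda r^2 .
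\end{equation}
If $f$ vanishes on a fraction $\theta$ of $B_r(x)$, then $(\fint f)^2\le(1-\theta)\fint f^2$, so (P) gives
\begin{equation}\label{zero}
\theta\fint_{B_r(x)}f^2\le C_0r^2\fint_{B_r(x)}|\nabla f|^2 .
\end{equation}

The first lemma is a local form of known implications of (G); compare \cite{CJKS}.

\begin{lem}\label{grad}
Let $x,y\in B_1$ and $r,t\in(0,1]$.
\begin{itemize}
\item[(a)] If $|\Delta f|\le\lambda$ in $B_r(x)$, then $r|\nabla f(x)|\le C\sup_{B_r(x)}|f|+C\lambda r^2$.
\item[(b)] With $\Gamma_t(x,y)=|B_{\sqrt t}(x)|^{-1}e^{-c\,d(x,y)^2/t}$ for a suitable $c$, the kernel $H=H_t(x,y)$ satisfies
$$H+\sqrt t\,|\nabla_xH|+\sqrt t\,|\nabla_yH|+t|\partial_tH|\le C\,\Gamma_t(x,y).$$
\item[(c)] There are $\ell=\ell(C_0)\in(0,\frac14)$ and $\eta\in C_0^\infty(B_{1/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_\ell$ and $|\nabla\eta|+|\Delta\eta|\le C$.
\end{itemize}
\end{lem}

\noindent{\bf Proof of Lemma \ref{grad}:}
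(a) For $j\ge1$ let $r_j=2^{-j}r$, and let $z_j\in H^1_0(B_{r_j}(x))$ solve $\Delta z_j=\Delta f$. Extend $z_j$ by zero. It vanishes on a ball of radius $r_j$ inside $B_{3r_j}(x)$, so (\ref{zero}) gives
$$\int z_j^2\le Cr_j^2\int|\nabla z_j|^2\le C\lambda r_j^2\int|z_j| .$$
Since $\Delta|z_j|\ge-\lambda$, (\ref{mv}) yields $|z_j|\le C\lambda r_j^2$. The functions $f-z_1$ and $z_j-z_{j+1}$ are harmonic in $B_{r_1}(x)$ and $B_{r_{j+1}}(x)$. Apply (G) to them and sum. This proves (a), because $\nabla z_j(x)\to0$ by the interior estimates for the fixed smooth metric.

(b) Let $Z$ solve the heat equation in $Q_r$. Testing with $Z$ and then with $\partial_tZ$, times squares of Lipschitz cut-off functions, gives $\fint_{Q_{r/2}}(\partial_tZ)^2\le Cr^{-4}\sup Z^2$. By Theorem \ref{std}(i), $|\Delta Z|=|\partial_tZ|\le Cr^{-2}\sup|Z|$ in $Q_{r/4}$. By (a), $r|\nabla Z(x,0)|\le C\sup|Z|$. Now take $Z(\cdot,s)=H_{t+s}(\cdot,y)$ and $r=\sqrt t/2$, and use Theorem \ref{std}(iii), (D) and the symmetry of the kernel.

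(c) The function $f=|B_\ell|H_{\ell^2}$ is at least $c$ on $B_\ell$. If $\ell$ is small, it is at most $c/2$ on $B_1\setminus B_{1/4}$. On $B_1$ take $\eta=\chi(f)$, where $\chi$ is smooth and increases from $0$ to $1$ on $[c/2,c]$, and use (b). $\Box$

\medskip
By (b) and (D), for $x\in B_1$ and $0<s\le1$,
\begin{equation}\label{tail}
\int_{B_1}\Big(1+\frac{d(x,\cdot)^2}s\Big)^2\Gamma_s(x,\cdot)\le C,\qquad
\int_{B_1\setminus B_\ell}(H_s+|\nabla H_s|)\le Cs^2 .
\end{equation}
Let $\gamma$ be the standard Gaussian measure on $\mathbb R$ and $\varphi$ its density. Define $I$ on $[0,1]$ by $I(m)=\varphi(x)$ when $m=\gamma((x,\infty))$. It satisfies $II''=-1$.

\begin{lem}\label{iso}
There are finite measures $\cE_t$ on $B_1$, $0<t\le1$, such that
\begin{equation}\label{isoper}
I(\nu_t(U))\le\sqrt{2t}\int_{\partial U}H_t\,dS+\cE_t(U)+Ct^3
\end{equation}
for every open $U\Subset B_1$ with smooth boundary, and such that
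\begin{equation}\label{dini}
\epsilon(t):=\int\Big(1+\frac{d^2}t\Big)^2d\cE_t\quad\text{satisfies}\quad\int_0^1\epsilon(t)\frac{dt}t\le C\cK .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{iso}:}
We localize the argument of \cite{BL} and keep the curvature term. Let $f\in C_0^\infty(B_1)$ with $0\le f\le1$, and let $0<a<\frac12$. For $0\le s\le t$ put
$$f_s=a+(1-2a)\int H_{t-s}(\cdot,y)f(y)\,dy,\qquad F=\big(I(f_s)^2+2s|\nabla f_s|^2\big)^{1/2}.$$
Since $a\le f_s\le1-a$, the function $F$ is smooth. Let $\mathcal L=\partial_s+\Delta$, so that $\mathcal Lf_s=0$. Bochner's formula and $II''=-1$ give
$$F\mathcal LF+|\nabla F|^2=I'(f_s)^2|\nabla f_s|^2+2s|\nabla^2f_s|^2+2s\,\Ric(\nabla f_s,\nabla f_s).$$
By the Cauchy-Schwarz inequality, the first two terms on the right add up to at least $|\nabla F|^2$. Hence $\mathcal LF\ge-\sqrt{2s}\,V|\nabla f_s|$. Integrating by parts,
\begin{equation}\label{bob}
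\frac d{ds}\int\eta F\,d\nu_s\ge-\sqrt{2s}\int\eta V|\nabla f_s|\,d\nu_s-\int F\,(2\nabla\eta\cdot\nabla H_s+H_s\Delta\eta).
\end{equation}
For $z\in B_1$, Lemma \ref{grad}(b) gives
$$|\nabla f_s(z)|\le\frac C{\sqrt{t-s}}\int\Gamma_{t-s}(z,y)f(y)\,dy .$$
In particular $F\le1+C\sqrt{s/(t-s)}$ in $B_1$. By (\ref{tail}), the last term of (\ref{bob}) therefore contributes at most $Ct^3$ after integration over $(0,t)$. Let $\cE_t$ have the density
$$y\mapsto C\int_0^t\sqrt{\frac s{t-s}}\int_{B_1}\Gamma_s(p,z)V(z)\Gamma_{t-s}(z,y)\,dz\,ds .$$
Integrating (\ref{bob}) and letting $a\to0$, we obtain
$$I\Big(\int f\,d\nu_t\Big)\le\int\big(I(f)+\sqrt{2t}\,|\nabla f|\big)d\nu_t+\int f\,d\cE_t+Ct^3 .$$
Letting $f$ approximate the indicator of $U$ gives (\ref{isoper}).

For (\ref{dini}), note that $1+d(y)^2/t\le2(1+d(z)^2/s)(1+d(z,y)^2/(t-s))$. So (\ref{tail}) gives
$$\epsilon(t)\le C\int_0^t\sqrt{\frac s{t-s}}\,q(s)\,ds,\qquad q(s)=\int_{B_1}\Big(1+\frac{d^2}s\Big)^2\Gamma_s(p,\cdot)V .$$
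Splitting into dyadic annuli and using (D), we have $q(s)\le C\sum_j\fint_{B_{2^j\sqrt s}}V$, where the sum is over $j\ge0$ with $2^j\sqrt s\le2$. Thus $\int_0^1q\le C\sum_j4^{-j}\cK$. Since $\int_s^\infty\sqrt{s/(t-s)}\,\frac{dt}t=\pi$, (\ref{dini}) follows from Fubini's theorem. $\Box$

\medskip
For $0<\mu<1$ let $\alpha(\mu)$ be the first Dirichlet eigenvalue, in $L^2(\gamma)$, of $-\psi''+x\psi'$ on the half-line $(x_\mu,\infty)$ of Gaussian measure $\mu$. The function $\alpha$ is positive and decreasing, and $\alpha(\frac12)=1$. We use the Gaussian Friedland-Hayman inequality of Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS}):
\begin{equation}\label{bkp}
\alpha(\mu)+\alpha(1-\mu)\ge2 .
\end{equation}
Put $\mu_0=\gamma((\sqrt3,\infty))$. Then $\alpha(\mu_0)=3$, with eigenfunction $\psi_3=x^3-3x$.

\begin{lem}\label{fk}
Let $w\in H^1(B_1)$ be continuous with compact support, and $0\le w\le1$. Let $0<t\le1$ and $h=\|w\|_{L^2(\nu_t)}$. If $\mu_0\le\mu\le1-\mu_0$ and $\nu_t(w>0)\le\mu$, then
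$$2t\int|\nabla w|^2d\nu_t\ge\alpha(\mu)h^2-C\int(h^2+w^2)\,d\cE_t-Ct^3 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{fk}:}
We can approximate $w$, uniformly and in $H^1$, by smooth functions with compact support in $\{w>0\}$. So we may assume that $w$ is smooth and $\nu_t(w>0)<\mu$.

Let $\alpha=\alpha(\mu)\le3$ and let $\psi>0$ be its eigenfunction. For $m=\gamma((x,\infty))<\mu$ put $b(m)=\psi'(x)/\psi(x)$. From $(\varphi\psi')'=-\alpha\varphi\psi$ we see that $\varphi\psi'$ is nonincreasing on $(x_\mu,\infty)$, and that $\varphi(\psi_3'\psi-\psi_3\psi')$ is nonincreasing on $(\sqrt3,\infty)$. Both are integrable at infinity, hence nonnegative. Therefore $b\ge0$, and $b\le\psi_3'/\psi_3\le\frac92$ when $m\le m_0:=\gamma((2,\infty))$. The equation also gives $(bI)'=\alpha+b^2$, so
\begin{equation}\label{ricc}
\int_0^mb^2=b(m)I(m)-\alpha m .
\end{equation}

For $0<\tau<T=\max w$ put
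$$m(\tau)=\nu_t(w>\tau),\qquad P(\tau)=\sqrt{2t}\int_{\{w=\tau\}}H_t\,dS,$$
and $e(\tau)=\cE_t(w>\tau)+Ct^3$. Below, $b$ and $I$ are evaluated at $m(\tau)$. By Sard's theorem and (\ref{isoper}), $P\ge(I-e)^+$ for almost every $\tau$. We now compress the levels at which the perimeter may be too small. Let
$$\Theta(\tau)=\int_0^\tau\theta,\qquad
\theta(\tau)=\begin{cases}(1-e/I)^+,&m(\tau)\ge m_0,\\ 1,&m(\tau)<m_0.\end{cases}$$
In the first case $P\ge\theta I$ and $I\ge c$. In the second case $b\le\frac92$. Hence
\begin{equation}\label{theta}
b\,(P-\theta I)\ge-\tfrac92e,\qquad 0\le\tau-\Theta(\tau)\le C\int_0^Te .
\end{equation}
At regular values $|m'|=\int_{\{w=\tau\}}H_t|\nabla w|^{-1}dS$. Use the coarea formula together with $2t|\nabla w|\ge2\sqrt{2t}\,\xi-\xi^2/|\nabla w|$, where $\xi=\Theta b$. This gives
$$2t\int|\nabla w|^2d\nu_t\ge\int_0^T\big(2\Theta bP-\Theta^2b^2|m'|\big)d\tau .$$
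As $m$ is nonincreasing, $\int_\tau^Tb^2|m'|\le\int_0^{m(\tau)}b^2$. So Fubini's theorem and (\ref{ricc}) give $\int\Theta^2b^2|m'|\le\int2\Theta\theta(bI-\alpha m)$. Consequently
\begin{align*}
2t\int|\nabla w|^2d\nu_t&\ge\alpha\int\Theta(w)^2d\nu_t+\int_0^T2\Theta b\,(P-\theta I)\,d\tau\\
&\ge\alpha h^2-C\int_0^T(h+\tau)e(\tau)\,d\tau .
\end{align*}
In the last step we used (\ref{theta}), $\Theta(w)^2\ge w^2-2w(w-\Theta(w))$ and $\int w\,d\nu_t\le h$. The last integral is at most $\int(hw+\frac12w^2)\,d\cE_t+Ct^3$. $\Box$

\begin{lem}\label{ode}
Let $u_1,u_2$ be admissible, with $\lambda_i\le1$ and $u_i\le1$ in $B_{1/2}$. Then $E_i(\ell)\le C$, and $N_1(r)N_2(r)\le Ce^{C\cK}r^2$ for $0<r\le\frac12$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{ode}:}
Let $w_i=\eta u_i$ and $h_i(t)=\|w_i\|_{L^2(\nu_t)}\le1$. We omit the index when only one phase is involved. Testing $\Delta u\ge-1$ with $\eta^2uH_t$ gives
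\begin{align*}
\tfrac12(h^2)'&=-\int w\nabla w\cdot\nabla H_t\\
&\ge\int(|\nabla w|^2-\eta w)\,d\nu_t-\int u^2\big(|\nabla\eta|^2H_t+\eta\nabla\eta\cdot\nabla H_t\big).
\end{align*}
By (\ref{tail}),
\begin{equation}\label{hh}
\tfrac12(h^2)'\ge\int|\nabla w|^2d\nu_t-h-Ct^2 .
\end{equation}
Hence $\int_0^1\int|\nabla w|^2d\nu_t\,dt\le C$. For $d(x)\le s\le\ell$, Theorem \ref{std}(iii) gives $\int_{s^2}^{2s^2}H_t(x)\,dt\ge cs^2/|B_s|$. Thus $E_i(\ell)\le C$.

By (\ref{hh}) there is $C_1\ge1$ such that
\begin{equation}\label{hprime}
h'\ge h^{-1}\int|\nabla w|^2d\nu_t-C_1\qquad\text{whenever }h(t)\ge t .
\end{equation}
Let $\alpha_0=\alpha(1-\mu_0)\in(0,1)$ and $L=2C_1/\alpha_0$. Define the locally Lipschitz functions
$$Y(t)=t\max\Big\{L,\ \max_{t\le s\le1}\frac{h(s)}s\Big\},\qquad y(t)=Y(t)+Lt .$$
By (\ref{mv}) and Theorem \ref{std}(iii),
\begin{equation}\label{NY}
N(r/2)\le C(h(r^2)+r^2)\le CY(r^2),\qquad r\le\ell .
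\end{equation}
Since $Y(t)/t$ is nonincreasing and at least $1$, it follows that
\begin{equation}\label{growth}
w\le CY(t)(1+d^2/t).
\end{equation}
Indeed, at a point $x$ take $r^2=t+4d(x)^2$. Use (\ref{NY}) if $r\le\ell$, and use $w\le1$ otherwise.

We claim that for almost every $t\in(0,1)$
\begin{equation}\label{claim}
\frac{2ty_1'}{y_1}+\frac{2ty_2'}{y_2}\ge2-2\omega(t),\qquad\omega(t)=C(\epsilon(t)+t).
\end{equation}
Fix a point $t$ at which $Y_1$ and $Y_2$ are differentiable. If $Y(t)>h(t)$, then $Y/t$ is constant near $t$, and $2ty'=2y$. If $Y(t)=h(t)$, then $Y'=h'$ and $h\ge Lt$, so $y'\ge0$ by (\ref{hprime}). This proves (\ref{claim}) unless $Y_i(t)=h_i(t)$ for both $i$, which we now assume.

Let $\mu_i=\nu_t(w_i>0)$, so that $\mu_1+\mu_2\le1$. Combine Lemma \ref{fk}, (\ref{growth}), (\ref{hprime}) and $t^3\le th_i^2$. For every $\mu\in[\mu_0,1-\mu_0]$ with $\mu\ge\mu_i$ we get
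\begin{equation}\label{key}
2ty_i'\ge\alpha(\mu)h_i+(2-\alpha_0)Lt-\omega y_i .
\end{equation}
If some $\mu_i<\mu_0$, take $\mu=\mu_0$. Since $h_i\ge Lt$, we get $2ty_i'\ge(2-\omega)y_i$, and (\ref{claim}) follows. Otherwise both $\mu_i$ lie in $[\mu_0,1-\mu_0]$, and (\ref{key}) gives
$$2ty_i'/y_i\ge\min\{\alpha(\mu_i),2-\alpha_0\}-\omega .$$
We have $\alpha(\mu_i)\ge\alpha_0$, and $\alpha(\mu_1)+\alpha(\mu_2)\ge2$ by (\ref{bkp}). So the two minima add up to at least $2$, and (\ref{claim}) holds.

Now (\ref{claim}) says that $(\log(y_1y_2/t))'\ge-\omega/t$. Since $y_i(1)=2L$, (\ref{dini}) gives $y_1y_2\le Ce^{C\cK}t$. By (\ref{NY}) this proves the lemma for $r\le\ell/2$. For larger $r$ it is trivial. $\Box$

\medskip
We can now finish the proof of Theorem \ref{thm2}. Dilate so that $\rho=\frac12$, and divide $u_i$ by $4N_i(\frac12)$; if this number vanishes there is nothing to prove. Lemma \ref{ode} gives (\ref{NN}). With $K=1/(2\ell)$ it also gives, for radii $Kr$ in the range of the theorem,
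\begin{equation}\label{EN}
E_i(r)\le CN_i(Kr)^2 .
\end{equation}

The reverse of (\ref{EN}) fails when $u_i$ is close to a large constant, so (\ref{EE}) needs one more step. Normalize so that $\rho=1$ and $E_1(1)=E_2(1)=1$. For $s\le1$ we then have $s^2\fint_{B_s}|\nabla u_i|^2\le E_i(s)\le1$. We may assume that $u_2$ vanishes on at least half of $B_1$. Then $N_2(\frac12)\le C$ by (\ref{zero}) and (\ref{mv}).

Let $s_j=2^{-j}$. Let $J\in[1,\infty]$ be the first index such that $\{u_2>0\}$ fills at least a fraction $\theta_0$ of $B_{s_J}$. If $\theta_0=\theta_0(C_0)$ is small, (\ref{mv}) gives
$$\sup_{B_{s_{j+1}}}u_2\le\tfrac18\sup_{B_{s_j}}u_2+Cs_j^2,\qquad1\le j<J .$$
Hence $N_2(s)\le Cs^2$ for $s_{J+1}\le s\le\frac12$, where $s_\infty=0$. If $J<\infty$, then $u_1$ vanishes on a fraction $\theta_0$ of $B_{s_J}$, and so $N_1(s_{J+1})\le C$.

If $Kr>\frac12$, then (\ref{EE}) is trivial. If $s_{J+1}\le Kr\le\frac12$, then $E_1(r)\le1$, and $E_2(r)\le Cr^4$ by (\ref{EN}). If $Kr<s_{J+1}$, then (\ref{NN}) between the radii $Kr$ and $s_{J+1}$ gives $N_1(Kr)N_2(Kr)\le Ce^{C\cK}r^2$, and we use (\ref{EN}) again. This proves (\ref{EE}). $\Box$

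\section{Proof of Theorem \ref{thm1}}
\subsection{The estimate}
Here constants depend on $n$ and $\kappa$. We need three auxiliary facts of comparison geometry in local form, and we include their proofs. The gauge function and the conformal change are those of Carron-Mondello-Tewodrose \cite{CMT}, who used them for $\kappa<\frac1{n-2}$. The change of parameter along geodesics follows Wylie-Yeroshkin \cite{WY}.

Let $\beta=\frac{n-2}{n-1}$ if $n\ge3$, and $\beta=\frac1{1+\kappa}$ if $n=2$. Then $\beta\kappa<1$ and $0\le1-\beta\le\frac1{n-1}$.

\begin{lem}\label{gauge}
There is $v\in C^\infty(B_1)$ with $1\le v\le C$ and $\Delta v+\beta Vv\le Cv$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{gauge}:}
Take a smooth $\tilde V$ with $V\le\tilde V\le V+\varepsilon$. Let $R$ be the operator with kernel $\int_0^\infty e^{-bt}H^{B_1}_t\,dt$. The semigroup property gives $R\tilde V\le(\kappa+\varepsilon)/(1-e^{-b})$. Choose $\varepsilon$ and $b$ so that this number is less than $1/\beta$. The Neumann series then solves $v=1+\beta R(\tilde Vv)$ with $1\le v\le C$. Thus $\Delta v+\beta\tilde Vv=b(v-1)$, and $v$ is smooth. $\Box$

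\medskip
Put $w=v^{1/\beta}$, $\tilde g=w^2g$ and $d\tilde m=w^2dV_g$. Then $1\le w\le C$, and Lemma \ref{gauge} gives
\begin{equation}\label{weq}
w\Delta w-\frac{|\nabla w|^2}{n-1}+Vw^2\le C .
\end{equation}
The symbols $\nabla$ and $\Delta$ continue to refer to $g$.

\begin{lem}\label{jac}
Let $s$ be the $\tilde g$-distance from a point of $B_{1/2}$, and write $d\tilde m=J(s,\xi)\,ds\,d\xi$ in $\tilde g$-polar coordinates. For $s\le\frac14$ before the cut locus, and $0<\tau\le1$,
$$\Delta s\le C/s,\qquad J(s,\xi)\le C\tau^{1-n}J(\tau s,\xi).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{jac}:}
We have $|\nabla s|=w$. Let $e=\nabla s/w$ and $D=\Delta s$. Then $\nabla^2s(e,\cdot)=dw$, and the trace of $\nabla^2s$ on $e^\perp$ is $D-w_e$. Therefore
\begin{align*}
|\nabla^2s|^2&\ge w_e^2+2(|\nabla w|^2-w_e^2)+\frac{(D-w_e)^2}{n-1}\\
&\ge|\nabla w|^2+\frac{|\nabla w|^2+D^2-2Dw_e}{n-1}.
\end{align*}
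Bochner's formula reads $w\Delta w+|\nabla w|^2=|\nabla^2s|^2+wD_e+\Ric(\nabla s,\nabla s)$. With (\ref{weq}) it gives
\begin{equation}\label{De}
wD_e-\frac{2Dw_e}{n-1}\le C-\frac{D^2}{n-1}.
\end{equation}
Along a radial geodesic, $\partial_s=w^{-1}\partial_e$ and $\partial_s\log J=w^{-2}D$. Introduce
$$\zeta=\int_0^sw^{\frac2{n-1}-2}ds,\qquad q=w^{-\frac2{n-1}}D .$$
Then $\partial_\zeta\log J=q$, and (\ref{De}) becomes $\partial_\zeta q\le C-q^2/(n-1)$. So $j=J^{1/(n-1)}$ satisfies $j(0)=0$ and $\partial_\zeta^2j\le a^2j$, with $a=a(n,\kappa)>0$. Hence $j/\sinh(a\zeta)$ is nonincreasing and $q\le(n-1)a\coth(a\zeta)$. Since $cs\le\zeta\le s$, both assertions follow. $\Box$

\begin{lem}\label{DPG}
There is $r_0(n,\kappa)>0$ such that (D), (P), (G) hold, with $C_0=C_0(n,\kappa)$, whenever $d(x)+2r\le r_0$. Moreover $\int_0^{r_0}s\fint_{B_s}V\,ds\le C$, and
\begin{equation}\label{vol}
c\,\rho^{-n}|B_\rho|\le r^{-n}|B_r|\le C,\qquad0<r\le\rho\le r_0 .
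\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{DPG}:}
Integrating Lemma \ref{jac} gives $\tilde m(\tilde B_s)\le C\tau^{-n}\tilde m(\tilde B_{\tau s})$ for concentric $\tilde g$-balls. As $g\le\tilde g\le Cg$, this proves (D) and the first inequality of (\ref{vol}). Letting the smaller radius tend to zero gives the second.

For (P) we use the segment argument of Cheeger-Colding \cite{CC}. Almost every pair $x,y$ in a small ball $\tilde B_r$ is joined by a unique minimizing $\tilde g$-geodesic $c_{xy}:[0,1]\to\tilde B_{2r}$, and
$$|f(x)-f(y)|^2\le4r^2\int_0^1|\nabla f|^2(c_{xy}(\tau))\,d\tau .$$
For $\tau\ge\frac12$ the map $y\mapsto c_{xy}(\tau)$ is injective, with $\tilde m$-Jacobian at least $c$ by Lemma \ref{jac}. For $\tau\le\frac12$ the same holds for $x\mapsto c_{xy}(\tau)$. Integration in $x$ and $y$ gives (P) with the ball on the right enlarged by a fixed factor. For geodesic balls satisfying (D) the enlargement can be removed \cite[Section 9]{HK}. Theorem \ref{std} is now available at small scales.

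Let $h$ be harmonic and $Q=(|\nabla h|^2+\varepsilon)^{1/2}$. As $\nabla^2h$ is trace free, $|\nabla Q|^2\le\frac{n-1}n|\nabla^2h|^2$. Bochner's formula gives $Q\Delta Q\ge\frac1{n-1}|\nabla Q|^2-VQ^2$, and hence $\Delta Q^\beta\ge-\beta VQ^\beta$. So $z=Q^\beta/v$ satisfies
$$\operatorname{div}(v^2\nabla z)=v\Delta Q^\beta-Q^\beta\Delta v\ge-Cv^2z .$$
Apply Theorem \ref{std}(i) to $e^{-Ct}z$ and let $\varepsilon\to0$. With the inequalities of Jensen and Caccioppoli,
$$|\nabla h(x)|^2\le C\fint_{B_{r/2}(x)}|\nabla h|^2\le Cr^{-2}\sup_{B_r(x)}h^2 .$$
This is (G). Finally, after decreasing $r_0$, Theorem \ref{std}(iii) and domain monotonicity give $H^{B_1}_t(p,\cdot)\ge c/|B_{\sqrt t}|$ on $B_{\sqrt t}$ for $t\le r_0^2$. Thus $\int_0^{r_0}s\fint_{B_s}V\,ds\le Ck$. $\Box$

\medskip
By (\ref{vol}), $d^{2-n}\le CW_r$ in $B_r$, and $W_\rho\le C\rho^n|B_\rho|^{-1}d^{2-n}$ in $B_\rho$. So (\ref{EE}), applied to $B_{r_0}$ dilated to unit size, gives (\ref{main}) with $\delta=r_0/200$.

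\subsection{Failure at the critical constant}
Let $n\ge3$. The example is a neck joining two Euclidean ends. Warped products are also the borderline case in the theorem of Li-Wang \cite{LW} on ends, where the same constant $\frac{n-1}{n-2}$ appears.

For $0<a\le1$ let $f$ be smooth, even and convex, with $f(s)=1+|s|$ for $|s|\ge a$. On $\mathbb R\times S^{n-1}$ take $g=ds^2+f^2g_{S^{n-1}}$, and let $p\in\{s=0\}$. The eigenvalues of $\Ric$ are $-(n-1)f''/f$ and $-f''/f+(n-2)(1-f'^2)/f^2$. So $V=(n-1)f''/f$, which is supported where $f\le1+a$. Direct computation gives
$$-\Delta f^{2-n}=\frac{n-2}{n-1}Vf^{2-n},\qquad\Delta s^2\le2n .$$
By the second relation, $(8+2s^2+4nt)^{1-n/2}$ is a subsolution of the heat equation. Since $f^2\le8+2s^2$, the function
$$Z=f^{2-n}-(8+2s^2+4nt)^{1-n/2}$$
is nonnegative, and $(\partial_t-\Delta)Z\ge\frac{n-2}{n-1}(1+a)^{2-n}V$. Considering $|s|\le1$ and $|s|\ge1$ separately, we see that $Z(\cdot,T)\le1-c_T$, where $c_T=(10+4nT)^{1-n/2}$. By the maximum principle, for every ball $B$,
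$$\int_0^T\!\!\int_BH^B_t(x,y)V(y)\,dy\,dt\le\frac{n-1}{n-2}(1+a)^{n-2}(1-c_T).$$
Given $T$, choose $a$ with $(1+a)^{n-2}(1-c_T)<1$. The unit ball of the metric $g/T$ then has $k<\frac{n-1}{n-2}$.

The function $h=\int_0^sf^{1-n}$ is harmonic. Let $u_1=h^+$ and $u_2=h^-$. The metrics $g$ are uniformly bi-Lipschitz to the double of the exterior of the Euclidean unit ball, and $|\nabla h|=f^{1-n}$. So, for $g$, we have $|B_r|\ge cr^n$ for all $r$ and $c\le A_i(r)\le C$ for $r\ge1$, with dimensional constants. The integrals $A_i$ are unchanged by dilation. For $g/T$ we therefore have $\phi(T^{-1/2})\ge cT^2$, while the product in (\ref{main}) with $\rho=\delta$ is at most $C\delta^{-4}$. Letting $T\to\infty$ completes the proof of Theorem \ref{thm1}. $\Box$

\section{Monotonicity formula for inhomogeneous equations}

\noindent{\bf Proof of Theorem \ref{thm3}:}
Constants now depend only on $n$. Let $y_1,y_2$ be the two factors of the product in $\Psi$. They are nondecreasing and, where positive, locally absolutely continuous; the finiteness of $A_i$ is part of (\ref{AB}) below. It suffices to show that
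\begin{equation}\label{goal}
\frac{ry_1'}{y_1}+\frac{ry_2'}{y_2}\ge2-C\Lambda r^2
\end{equation}
for almost every $r$ with $y_1y_2>0$. We dilate such a radius to $r=1$, so that $\Lambda<\delta_0$. By the Rauch and Hessian comparison theorems, the metric of $\partial B_1$ is within a factor $1+C\Lambda$ of the round one, and $|\Delta d-\frac{n-1}d|\le2C_1\Lambda d$ in $B_1$.

We first estimate one phase, as in \cite[Lemma 2.4]{CJK}. Write $u_s$ for the radial derivative. The function
$$G=1+(n-2)\int_d^1s^{1-n}e^{C_1\Lambda s^2}ds$$
is superharmonic away from $p$, and $d^{2-n}\le G\le Cd^{2-n}$. Multiply $2|\nabla u|^2\le\Delta u^2+2\lambda u$ by $\min\{G,G(\varepsilon)\}$, integrate by parts and let $\varepsilon\to0$. The term on $\partial B_\varepsilon$ has a favorable sign, so
$$2A\le\int_{\partial B_1}\big(2uu_s+(n-2)e^{C_1\Lambda}u^2\big)+2\lambda\int_{B_1}uG .$$
Since $\int_{\partial B_s}u_s\ge-\lambda|B_s|$, the mean $m(s)=s^{1-n}\int_{\partial B_s}u$ satisfies $m'\ge-C\lambda-Cm$. Hence $m(s)\le C(m(1)+\lambda)$, and
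\begin{equation}\label{AB}
2A\le\int_{\partial B_1}\big(2uu_s+(n-2)e^{C_1\Lambda}u^2\big)+C\lambda\|u\|_{L^2(\partial B_1)}+C\lambda^2 .
\end{equation}

If $\sqrt{A_i}\le L\lambda_i$, then $y_i'=2y_i$. If $\sqrt{A_i}>L\lambda_i$ and $A_i'\ge4A_i$, then $y_i'\ge2y_i$. In either case (\ref{goal}) holds. So assume that, for both phases,
$$\epsilon_i:=\lambda_i/\sqrt{A_i}<1/L,\qquad\beta_i:=A_i'/(2A_i)<2 .$$
For large $L$, (\ref{AB}) shows that $u_i\not\equiv0$ on $\partial B_1$. Define $\alpha_i\ge0$ by letting $\alpha_i(\alpha_i+n-2)$ be the Rayleigh quotient of $u_i|_{\partial B_1}$ for the round metric. The Friedland-Hayman inequality \cite{FH} states that $\alpha_1+\alpha_2\ge2$. Multiply (\ref{AB}) by $\alpha/(2A)$, and use $2\alpha uu_s\le u_s^2+\alpha^2u^2$ and $\alpha^2\int_{\partial B_1}u^2\le CA'$. We get
$$\alpha_i\le(1+C\Lambda)\beta_i+C\epsilon_i\sqrt{\beta_i}+C\alpha_i\epsilon_i^2 .$$
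For $L$ large and $\delta_0$ small this implies $\alpha_i\le3$. It then gives $\beta_i\ge\alpha_i-C_2(\Lambda+\epsilon_i)$, with $C_2$ independent of $L$.

Since $\alpha_i\le3$, the Sobolev inequality shows that each $u_i$ is positive on a subset of the sphere of measure at least $c$. The other phase vanishes there. So the Poincar\'e inequality gives $\alpha_1,\alpha_2\ge\alpha_*$ for some $\alpha_*(n)\in(0,1)$. Take $L\ge C_2/\alpha_*$. Then
\begin{align*}
y_i'=\beta_i\sqrt{A_i}+2L\lambda_i&\ge(\alpha_i-C_2\Lambda)\sqrt{A_i}+(2-\alpha_*)L\lambda_i\\
&\ge\big(\min\{\alpha_i,2-\alpha_*\}-C_2\Lambda\big)y_i .
\end{align*}
The two minima add up to at least $2$, which proves (\ref{goal}).

Finally,
$$0\le e^{-c_0\Lambda r^2}\Psi-\sqrt\phi\le2L\big(\lambda_2\sqrt{A_1}+\lambda_1\sqrt{A_2}\big)+4L^2\lambda_1\lambda_2r^2 ,$$
and the right side tends to zero with $r$. So $\phi(0+)=\Psi(0+)^2$. $\Box$

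\section{Lipschitz estimates for free boundary problems}

\noindent{\bf Proof of Theorem \ref{thm4}:}
We follow the scheme of \cite[Theorem 4.5]{CJK}, with a barrier built from the metric $\tilde g$ of section three. Constants depend on $n,\kappa,\sigma,S$. For $x\in B_{3/4}$ the ball $B_{1/4}(x)$, dilated to unit size, has Kato constant at most $\kappa$. So the results of sections two and three hold around $x$ at radii below some $c$.

The pair $(u^+,u^-)$ is admissible with $\lambda_i=S$. If the hypothesis in Definition \ref{def} holds at $x_0\in B_{3/4}$ with slope $a$, then letting $r\to0$ in (\ref{NN}) gives $a\sigma(a)\le C$. Hence
\begin{equation}\label{slope}
a\le C .
\end{equation}

We claim that $|u(x_1)|\le C\operatorname{dist}(x_1,\{u=0\})$ for $x_1\in B_{5/8}$. By symmetry let $u(x_1)>0$. Let $s$ be the $\tilde g$-distance from $x_1$, and let $r$ be the $\tilde g$-distance from $x_1$ to $\{u=0\}$. We may assume $r\le c$, so that $r=s(x_0)$ for a zero $x_0\in B_{3/4}$. Subtract from $u$ a solution of the Poisson equation of size $Cr^2$, as in the proof of Lemma \ref{grad}(a), and apply Theorem \ref{std}(ii). This gives
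$$u\ge m:=c_1u(x_1)-Cr^2\qquad\text{in }\{s\le c_2r\}.$$
The inequality $\Delta s\le C/s$ of Lemma \ref{jac} holds across the cut locus in the sense of distributions, since $s$ is locally semiconcave away from $x_1$. So for a large constant $b$, the function $\psi=e^{-bs/r}-e^{-b}$ satisfies $\Delta\psi\ge c_3r^{-2}$ in $\{c_2r<s<r\}$. If $m\le Sr^2/c_3$, the claim holds. Otherwise the maximum principle gives $u\ge m\psi$ in this annulus.

Let $x_2$ be a point close to $x_0$ on a minimizing $\tilde g$-geodesic from $x_1$ to $x_0$. The function $s(x_2)+d_{\tilde g}(x_2,\cdot)$ lies above $s$ and is smooth near $x_0$. At $x_0$ it has value $r$ and gradient $-w(x_0)\nu$ for a unit vector $\nu$. So the hypothesis in Definition \ref{def} holds with $a=cm/r$. By (\ref{slope}), $m\le Cr$, and the claim follows.

Now let $x\in B_{1/2}$ with $u(x)\ne0$, and let $r=\min\{c,\operatorname{dist}(x,\{u=0\})\}$. The claim and $|u|\le S$ give $|u|\le Cr$ in $B_r(x)$. By Lemma \ref{grad}(a), $|\nabla u(x)|\le C$. Since $u$ is continuous, the theorem follows. $\Box$

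\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries. Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{BL} D. Bakry, M. Ledoux, L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. Invent. Math. 123 (1996), 259--281.

\bibitem{C} L. A. Caffarelli, A monotonicity formula for heat functions in disjoint domains. In: Boundary value problems for partial differential equations and applications, Masson, Paris, 1993.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems. Ann. of Math. 155 (2002), 369--404.

\bibitem{CS} L. A. Caffarelli, S. Salsa, A geometric approach to free boundary problems. Graduate Studies in Mathematics 68, Amer. Math. Soc., 2005.

\bibitem{Car} G. Carron, Geometric inequalities for manifolds with Ricci curvature in the Kato class. arXiv:1612.03027.

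\bibitem{CMT} G. Carron, I. Mondello, D. Tewodrose, Kato meets Bakry-\'Emery. arXiv:2305.07428.

\bibitem{CC} J. Cheeger, T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products. Ann. of Math. 144 (1996), 189--237.

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela, A. Sikora, Gradient estimates for heat kernels and harmonic functions. J. Funct. Anal. 278 (2020).

\bibitem{EP} A. Edquist, A. Petrosyan, A parabolic almost monotonicity formula. Math. Ann. 341 (2008), 429--454.

\bibitem{FH} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions. Comment. Math. Helv. 51 (1976), 133--161.

\bibitem{HK} P. Haj\l asz, P. Koskela, Sobolev met Poincar\'e. Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Ho} J. Hosle, Monotonicity formulas in positively curved settings with applications to two-phase free boundary problems. arXiv:2609.05107.

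\bibitem{LW} P. Li, J. Wang, Weighted Poincar\'e inequality and rigidity of complete manifolds. Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 921--982.

\bibitem{LS} J. Lierl, L. Saloff-Coste, Scale-invariant boundary Harnack principle in inner uniform domains. Osaka J. Math. 51 (2014); arXiv:1110.2763.

\bibitem{Lin} S. Lin, ACF-monotonicity formula on RCD$(0,N)$ metric measure cones. arXiv:2502.01064.

\bibitem{MP} N. Matevosyan, A. Petrosyan, Almost monotonicity formulas for elliptic and parabolic operators with variable coefficients. Comm. Pure Appl. Math. 64 (2011), 271--311.

\bibitem{RS} C. Rose, P. Stollmann, Manifolds with Ricci curvature in the Kato class: heat kernel bounds and applications. arXiv:1804.04094.

\bibitem{SC} L. Saloff-Coste, Aspects of Sobolev-type inequalities. Cambridge University Press, 2002.

\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces. II, Osaka J. Math. 32 (1995), 275--312; III, J. Math. Pures Appl. 75 (1996), 273--297.

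\bibitem{TZ} E. V. Teixeira, L. Zhang, Monotonicity theorems for Laplace Beltrami operator on Riemannian manifolds. Adv. Math. 226 (2011), 1259--1284.

\bibitem{TZ2} E. V. Teixeira, L. Zhang, A local parabolic monotonicity formula on Riemannian manifolds. J. Geom. Anal. 21 (2011), 513--526.

\bibitem{V} B. Velichkov, A note on the monotonicity formula of Caffarelli-Jerison-Kenig. Rend. Lincei Mat. Appl. 25 (2014), 165--189.

\bibitem{WY} W. Wylie, D. Yeroshkin, On the geometry of Riemannian manifolds with density. arXiv:1602.08000.

\end{thebibliography}
\end{document}
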